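\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\gp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}

\title[Families of abelian surfaces with good reduction]{\bf Infinite families of modular abelian surfaces with everywhere good reduction}
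\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge 2$, we construct infinitely many modular abelian surfaces with everywhere good reduction over totally real fields of degree $d$, with endomorphism ring $\Z[\frac{1+\sqrt5}{2}]$ and with no two Galois conjugates isogenous. For every even $d$, we show that the modular surfaces with this endomorphism ring and everywhere good reduction over such fields are Zariski dense in the Hilbert modular surface. The surfaces are Jacobians of explicit curves.
\end{abstract}

\maketitle

\section{\bf\large Introduction}

By the theorem of Fontaine \cite{Fo} and Abrashkin \cite{Ab}, every non-zero abelian variety over $\Q$ has a prime of bad reduction. This already fails over quadratic fields. Setzer \cite{Set} described the elliptic curves with rational $j$-invariant and everywhere good reduction over such fields, and they occur over infinitely many of them; see \cite{CT} for a quantitative version.

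Much less is known in dimension two. Guided by the Eichler--Shimura conjecture, Demb\'el\'e and Kumar \cite{DK} found twenty simple abelian surfaces with real multiplication and everywhere good reduction over real quadratic fields $F$. Each is attached to a Hilbert newform $f$ of weight $2$ and level $(1)$ with quadratic coefficient field. They divided such forms into three cases. In Case~I, the non-trivial automorphism of $F$ fixes $f$. In Case~II, it sends $f$ to the form $\bar f$ with conjugate coefficients. In Case~III it does neither, and the surface is not isogenous to its Galois conjugate. They found no surface in Case~III. Demb\'el\'e \cite{De} later found three, over the fields of discriminant $353$, $421$ and $1597$. D\k{a}browski and Sadek \cite{DS} gave the first infinite sequence of genus $2$ curves with everywhere good reduction over quadratic fields and absolutely simple Jacobian. Their curves move in one-parameter families and are defined over $\Q$, and their construction does not impose real multiplication. To our knowledge, only finitely many geometric isogeny classes of the kind considered in \cite{DK} were known.

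We show that Cases II and III both occur infinitely often, and we treat fields of all degrees. Put $K=\Q(\sqrt5)$, $\varphi=\frac{1+\sqrt5}{2}$ and $\CO=\Z[\varphi]$, and denote conjugation in $K$ by a bar. An \emph{admissible pair of degree $d$} consists of a totally real field $F$ of degree $d$ and a principally polarized abelian surface $A/F$ such that
\begin{enumerate}
\item[(i)] $A$ has everywhere good reduction;
\item[(ii)] $\End_F(A)=\End_{\Qbar}(A)=\CO$, so that $A$ is absolutely simple and has no complex multiplication;
\item[(iii)] $L(A,s)=L(f,s)L(\bar f,s)$ for a Hilbert newform $f$ over $F$ of weight $2$, level $(1)$ and coefficient field $K$.
\end{enumerate}
We say that $A$ has \emph{independent conjugates} if no two of its $d$ Galois conjugates are isogenous over $\Qbar$. For $d=2$ this implies that $f$ is in Case~III.

\begin{thm}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
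\item[(a)] If $d$ is even, the admissible pairs of degree $d$ in which $A$ is the Jacobian of a curve with everywhere good reduction are Zariski dense in the Hilbert modular surface $Y_-(5)$. For $d=2$, those in Case~II are already dense. For $d\ge4$, those with independent conjugates are already dense.
\item[(b)] For every $d$, there are admissible pairs of degree $d$ with independent conjugates. They involve infinitely many fields and infinitely many $\Qbar$-isogeny classes. In particular, Case~III occurs over infinitely many real quadratic fields.
\end{enumerate}
\end{thm}

The range $d\ge2$ is best possible, by the theorem of Fontaine and Abrashkin. Even degree and level $(1)$ is the situation in which Shimura curves do not supply the abelian variety predicted by the Eichler--Shimura conjecture, and the theorem gives infinitely many instances of the conjecture there (Corollary~\ref{cor:ES}). We obtain the forms from the surfaces, so we do not prove the conjecture for a form given in advance. We also leave open whether the surfaces with independent conjugates are Zariski dense when $d=2$ or $d$ is odd. Unlike \cite{DK,De}, we place no condition on the class number of $F$.

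Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:strategy} describes a normal form for curves with real multiplication by $\CO$, and reduces the theorem to the construction of suitable families. Section~\ref{sec:examples} gives two such families and proves Theorem~\ref{thm:main}. Section~\ref{sec:data} lists some of their members.

\section{\bf\large Background}\label{sec:background}

\subsection{\bf Reduction of genus 2 curves}\label{subsec:reduction}
The discriminant of a binary sextic $H$ has degree $10$ in the coefficients, and $\disc(H\circ g)=\det(g)^{30}\disc(H)$ for $g\in\GL_2$. The discriminant of an equation $y^2+Q(x)y=P(x)$ is $2^{-12}\disc(Q^2+4P)$. If the equation is integral at a prime and its discriminant is a unit there, then the curve and its Jacobian have good reduction \cite{Liu}. Good reduction can be tested after an unramified extension.

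A Jacobian may have good reduction when the curve does not. Over a henselian discrete valuation ring with algebraically closed residue field, the abelian part of the special fibre of its N\'eron model has dimension equal to the sum of the geometric genera of the components of the special fibre of a regular model of the curve \cite[\S\S9.2, 9.5]{BLR}. So in genus $2$ it is enough to exhibit two components of genus $1$.

\subsection{\bf Real multiplication and modularity}
By real multiplication on a principally polarized abelian surface $A$ we mean an action of $\CO$ that is fixed by the Rosati involution. The irreducible surface $Y_-(5)$ compactifies the coarse moduli space of such objects \cite{EK}. If the action is defined over the ground field, the $5$-adic Tate module gives a Galois representation $\rho$ with values in $\GL_2(\CO\otimes\Z_5)$ and cyclotomic determinant. Its reduction $\bar\rho$ is the representation on $A[\sqrt5]\simeq\F_5^2$. The following argument goes back to Shepherd-Barron and Taylor \cite{SBT}.

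\begin{prop}\label{prop:modular}
Let $F$ be totally real, and let $A/F$ be a principally polarized abelian surface satisfying {\rm(i)} and {\rm(ii)}. If the image of $\bar\rho$ contains $\SL_2(\F_5)$, then $(F,A)$ is admissible.
\end{prop}

\begin{proof}
Since $\SL_2(\F_5)$ is perfect, $\bar\rho$ is absolutely irreducible over $F(\zeta_5)$. A representation into $\GL_2(\F_5)$ with cyclotomic determinant is the $5$-torsion of an elliptic curve $E/F$ \cite[Theorem~1.2]{SBT}. An elliptic curve over $F$ whose $5$-torsion is absolutely irreducible over $F(\zeta_5)$ is modular \cite[Theorem~3]{FLS}. Hence $\bar\rho$ is modular.

We now use the lifting theorem in the form given in \cite{KT}. For odd $p$, a totally odd two-dimensional $p$-adic representation of $\Gal(\Qbar/F)$, unramified almost everywhere and de Rham with Hodge--Tate weights $\{0,1\}$, is modular if its reduction is modular and absolutely irreducible over $F(\zeta_p)$. Thus $\rho$ comes from a newform $f$ of weight $2$. By (i) and local-global compatibility \cite{Ca,Ta}, $f$ has level $(1)$. By (ii) and Faltings' isogeny theorem, the traces of $\rho$ generate $K$.
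\end{proof}

\section{\bf\large The strategy}\label{sec:strategy}

We let the field vary with the curve, and proceed in three steps.
\begin{enumerate}
\item[(1)] Write down a family of curves with real multiplication, and find conditions on the parameters that force everywhere good reduction.
\item[(2)] Define $F$ by a polynomial of degree $d$ whose roots satisfy these conditions, and which still depends on free integers.
\item[(3)] Choose those integers so that $F$ is totally real and Proposition~\ref{prop:modular} applies.
\end{enumerate}
In step (1), a factor of the discriminant must be a unit if it corresponds to a toric degeneration. If the local monodromy is finite, it need only generate a suitable power of an ideal. This principle is familiar from \cite{Set} and from Darmon's Frey representations \cite{Da}.

\subsection{\bf A normal form}
We say that a binary sextic is in \emph{normal form} if it is
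\begin{equation}\label{eq:normal}
H=\alpha X^6+4\beta X^5Y+2\gamma X^3Y^3+4\beta'XY^5+\alpha'Y^6,
\qquad \gamma^2=5P+20R,
\end{equation}
where $P=\alpha\alpha'$ and $R=\beta\beta'$. Its discriminant is
\begin{equation}\label{eq:disc}
\disc(H)=2^{12}5^5\delta^2,\qquad
\delta=\alpha^2\beta'^3+\alpha'^2\beta^3+\frac{\gamma\,(27P^2-9PR+32R^2)}{125}.
\end{equation}
Up to scaling, $H$ is Jacobi's sextic, and \eqref{eq:disc} is the classical expression for its discriminant in icosahedral invariants \cite[Part~II]{Kl}. It can also be confirmed by expanding both sides modulo the relation in \eqref{eq:normal}.

The link between these invariants and $Y_-(5)$ is due to Hirzebruch \cite{Hi}, and equations of the shape \eqref{eq:normal} are obtained from Hilbert modular forms in \cite[Appendix~A]{KPR}. We give a direct proof of what we need.

\begin{prop}\label{prop:RM}
Let $H$ be a separable sextic in normal form over a subfield of $\C$.
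\begin{enumerate}
\item[(a)] Over $\C$, the Jacobian of $y^2=H(x,1)$ has real multiplication by $\CO$, with eigenforms $dx/y$ and $x\,dx/y$. As $H$ varies, these Jacobians give a dominant map to $Y_-(5)$.
\item[(b)] Let $\eta\in K\setminus\Q$. If $h(x)=H(x+\eta,x+\bar\eta)$ has coefficients in a field $k$, then the real multiplication on the Jacobian of $y^2=h(x)$ is defined over $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Write $h=H(x,1)=c_6x^6+c_5x^5+c_3x^3+c_1x+c_0$. The relation in \eqref{eq:normal} is $c_3^2=20c_0c_6+5c_1c_5$, and the separable solutions form a connected complex manifold $\sQ$ of dimension $4$. The tangent space to the $\GL_2$-orbit of $h$ is spanned by $h$, $xh'$, $h'$ and $6xh-x^2h'$. The first two are tangent to $\sQ$. The coefficients of $(x^2,x^4)$ in the last two are $(3c_3,5c_5)$ and $(5c_1,3c_3)$, which are generically independent. So the map from $\sQ$ to the moduli space of curves has generic rank $2$. By Torelli's theorem, so does the period map.

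On the universal cover of $\sQ$, identify the first complex cohomology of all the curves with one symplectic space $W$. The classes of $dx/y$ and $x\,dx/y$ define holomorphic maps $\omega_1,\omega_2$ to $\mathbf P(W)$. Both are constant in the directions $h$ and $xh'$. The derivative of $dx/y$ in a direction $g$ is $-g\,dx/2y^3$, and $d(p/y)=(2p'h-ph')\,dx/2y^3$. For $p=10c_6x^3+5c_5x^2+c_3$, the relation gives
\[
g:=2p'h-ph'=-5c_5^2x^6+24c_3c_6x^5+50c_1c_6x^3+20c_0c_5x-c_1c_3 .
\]
The coefficients $g_i$ of $g$ satisfy $2c_3g_3=20(c_0g_6+c_6g_0)+5(c_1g_5+c_5g_1)$, so $g$ is tangent to $\sQ$. It is independent of $h$ and $xh'$ at $h=x^5+1$, hence generically. Thus $\omega_1$ has rank at most $1$. By the symmetry $x\mapsto1/x$, so does $\omega_2$.

The pair $(\omega_1,\omega_2)$ determines the period map, and so has generic rank $2$. Near a general point, its image is therefore open in a product of two curves. Let $W_i\subset W$ be the span of the values of $\omega_i$; by analytic continuation it is spanned by the values on any non-empty open set. Holomorphic forms have cup product zero, so $W_1$ is orthogonal to $W_2$. Both have dimension at least $2$, hence exactly $2$, and $W_2=W_1^\perp$. Also $W_1\ne W_2$, since the period map is not constant.

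Let $\zeta$ be a primitive fifth root of unity. The substitution $x\mapsto\zeta x$ preserves $\sQ$, fixes $x^5+1$, and multiplies the two forms by $\zeta$ and $\zeta^2$. So the automorphism $[\zeta]$ of $y^2=x^5+1$ preserves $W_1$ and $W_2$. Its eigenvalues on $W$ are $\zeta,\dots,\zeta^4$, and inverse eigenvalues are paired by the cup product. The eigenvalue $\zeta$ occurs on $W_1$, and $\zeta^2$ occurs on $W_2$. Then $\zeta^3$ cannot occur on $W_1$ by orthogonality, and $\zeta^2$ cannot because $W_1\neq W_2$. So $[\zeta]+[\zeta]^{-1}$ acts on $W_i$ as the scalar $\zeta^i+\zeta^{-i}$. This operator is integral and self-adjoint, and it preserves the space of holomorphic forms on every curve in the family. It therefore defines real multiplication by $\CO$ on every Jacobian. Dominance follows from the rank computation.

(b) The endomorphism $\sqrt5$ has eigenforms $(x+\eta)\,dx/y$ and $(x+\bar\eta)\,dx/y$, with conjugate eigenvalues. So its matrix in the basis $dx/y$, $x\,dx/y$ is rational. An endomorphism in characteristic zero is determined by its action on differentials, so this one is defined over $k$.
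\end{proof}

\subsection{\bf A pencil with large monodromy}
Let $\sA$ be an abelian surface with real multiplication over a function field $\sF$ of characteristic zero. We call $\sA$ \emph{large} if its geometric endomorphism ring is $\CO$ and the absolute Galois group of $\sF\Qbar$ has image $\SL_2(\F_5)$ on $\sA[\sqrt5]$. Since $\SL_2(\F_5)$ is perfect, this property is unaffected by quadratic twists, and by abelian or purely transcendental extensions of $\sF\Qbar$. A large surface is not isotrivial, since its only polarized automorphisms are $\pm1$.

If $\gamma=0$ and $P\ne0$ in \eqref{eq:normal}, then scaling $x$ shows that $y^2=H(x,1)$ is a quadratic twist of
\begin{equation}\label{eq:pencil}
y^2=x^6-2x^5+t(2x+1),\qquad t=-\frac{\alpha^2\beta'^3}{\alpha'^2\beta^3}.
\end{equation}
For this sextic $\delta=t^2(t-1)/8$. At $t=1$ it equals $(x^2-x-1)^2(x^2+1)$, so the Jacobian has purely toric reduction there. These curves appear through their invariants in \cite{CM}, and families with similar local monodromy are studied in \cite{Ti}.

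\begin{lem}\label{lem:pencil}
The Jacobian of \eqref{eq:pencil} over $\Qbar(t)$ is large.
\end{lem}

\begin{proof}
Let $M_0,M_1,M_\infty\in\SL_2(\CO)$ be local monodromies with product $1$. The matrix $M_1$ is unipotent. At $t=0$ the family has the local form $y^2=x^5+t$, so the eigenvalues of $M_0$ on homology are the primitive tenth roots of unity. The substitution $x\mapsto-1/x$ identifies the fibre at $t$ with the twist by $t$ of the fibre at $1/t$. So the eigenvalues of $M_\infty$ are the primitive fifth roots of unity.

Modulo $\sqrt5$, the matrices $-M_0$, $M_1$ and $M_\infty$ are unipotent with product $-1$. Hence $M_1$ and $M_\infty$ have no common fixed vector in $\F_5^2$, and so they generate $\SL_2(\F_5)$.

The geometric endomorphism algebra acts faithfully on the rational character group of the torus at $t=1$. It is therefore $K$ or $\mathrm M_2(\Q)$. Neither has an automorphism of order $5$, so conjugation by $M_\infty$ acts trivially on it. The centralizer of $M_\infty$ on rational homology is the field $\Q(\zeta_5)$, so the algebra is $K$.
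\end{proof}

\subsection{\bf Specialization}
Step (3) is a standard combination of Hilbert irreducibility and a sieve.

\begin{prop}\label{prop:spec}
Let $\mathbf t=(t_1,\dots,t_m)$ be indeterminates. Let $\sF/\Q(\mathbf t)$ be an extension of degree $d$ in which $\Q$ is algebraically closed, and let $\sA/\sF$ be large. Fix a closed ball $\Omega\subset\R^m$ of positive radius and a residue class in $(\Z/M\Z)^m$. Let $g_1,g_2\in\Z[\mathbf t]$, where $g_1$ is non-zero and homogeneous, and $g_2(0)$ divides a power of $M$.

Then, for large $T$, there are $\gg T^m$ integer points of $T\Omega$ in the given residue class at which the following hold.
\begin{enumerate}
\item[(a)] Every common prime factor of $g_1$ and $g_2$ divides $M$.
\item[(b)] The field $\sF$ specializes to a number field $F$ of degree $d$, and $\sA$ to a surface $A/F$ satisfying {\rm(ii)}, for which the image of $\bar\rho$ contains $\SL_2(\F_5)$.
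\item[(c)] The surface $A$ avoids any finite list of $\Qbar$-isogeny classes given in advance. If no two conjugates of $\sA$ over $\Q(\mathbf t)$ are geometrically isogenous, then $A$ has independent conjugates.
\end{enumerate}
\end{prop}

\begin{proof}
Every non-constant factor of $g_1$ vanishes at $0$, so $g_1$ and $g_2$ are coprime over $\Q$. For a prime $\ell\nmid M$, the proportion of common zeros in $\F_\ell^m$ is $O(\ell^{-2})$, and it is less than $1$. By Ekedahl's sieve \cite{Ek,Po}, the integer points at which $g_1$ and $g_2$ share a prime factor greater than $L$ have upper density tending to $0$ as $L\to\infty$. The Chinese remainder theorem now gives $\gg T^m$ points satisfying (a). A thin set contains only $O(T^{m-1/2}\log T)$ of these \cite[\S13.1]{Se}, so it suffices to prove (b) and (c) outside a thin set.

Let $\sB$ be the product of the Weil restriction of $\sA$ to $\Q(\mathbf t)$ and the Weil restrictions to $\Q$ of representatives of the excluded classes. The Galois group of $\Q(\mathbf t)$ acts on the embeddings of $\sF$ and on the Tate module $T_5\sB$ through a compact $5$-adic Lie group $G$. Outside a thin set, the specialized representation has the same image \cite[\S10.6]{Se}. This gives the assertions about $F$ and $\bar\rho$. By Faltings' theorem over finitely generated fields \cite[Ch.~VI]{FW}, the geometric endomorphism algebras of $\sB$ and of its specialization both become the commutant of $\operatorname{Lie}G$ after tensoring with $\Q_5$. So specialization is an isomorphism between these algebras. As $\sA$ is not isotrivial, the remaining assertions follow.
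\end{proof}

\section{\bf\large The examples}\label{sec:examples}

\subsection{\bf Case II and fields of even degree}
For parameters $r,s$, put
\begin{gather*}
b=r+5s,\qquad e=5s-r,\qquad n=r^2+15rs+25s^2,\qquad a=r^2+6rs+25s^2,\\
V=b\,(2e^4+55e^2rs+800r^2s^2),\qquad \Phi(c)=5^5c^2-2Vc+a^3r^2s^2 .
\end{gather*}
We have $b^2=e^2+20rs$, $n=e^2+25rs$ and $a=e^2+16rs$. These give
\begin{equation}\label{eq:identities}
5b^2=e^2+4n,\quad 25V=b(27e^4-9e^2n+32n^2),\quad V^2-4e^4n^3=5^5a^3r^2s^2 .
\end{equation}
For a point of the conic $z^2=\Phi(c)$, put
\[
\theta=\frac{5^5c-V+25\sqrt5\,z}{2},\qquad \theta'=\frac{5^5c-V-25\sqrt5\,z}{2}.
\]
By the last identity, $\theta\theta'=e^4n^3$. Assume that $en\neq0$, and set $\kappa=\theta/en$, $\kappa'=\theta'/en$ and
\[
H=\kappa^2X^6+4n\kappa X^5Y+10ben\,X^3Y^3+4n\kappa'XY^5+\kappa'^2Y^6 .
\]
Here $\kappa\kappa'=e^2n$, so $P=e^4n^2$, $R=e^2n^3$ and $\gamma=5ben$. By \eqref{eq:identities}, $H$ is in normal form, and
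\begin{equation}\label{eq:deltaH}
\alpha^2\beta'^3=(en)^5\theta,\quad \alpha'^2\beta^3=(en)^5\theta',\quad
\delta=(en)^5(\theta+\theta'+V)=(5en)^5c .
\end{equation}
Our first family is
\begin{equation}\label{eq:familyA}
C:\ y^2=h(x)=\tfrac1{125}\,H(x+\sqrt5,\,x-\sqrt5).
\end{equation}
Changing the sign of $\sqrt5$ exchanges $\kappa$ with $\kappa'$ and $X$ with $Y$. So $h$ has coefficients in $\Q(r,s,c,z)$. For $c\ne0$, Proposition~\ref{prop:RM} shows that the Jacobian has real multiplication over this field.

\begin{thm}\label{thm:familyA}
Let $r,s\in\Z$ with $5\nmid r$. Let $F$ be a number field, and let $c\in\CO_F^\times$ and $z\in\CO_F$ satisfy $z^2=\Phi(c)$. Suppose that $5^5c-V$ is coprime to $en$. Then the curve \eqref{eq:familyA} has everywhere good reduction over $F$.
\end{thm}

\begin{proof}
Note that $en$ is prime to $5$. By \eqref{eq:disc} and \eqref{eq:deltaH}, $\disc(H)=2^{12}5^{15}(en)^{10}c^2$.

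At a prime not dividing $5$, we may pass to the extension $F(\sqrt5)$, which is unramified there and in which $125$ is a square. Since $\theta+\theta'$ is coprime to $\theta\theta'$, one of $\theta,\theta'$ is a unit at the prime. By symmetry we may suppose that $\theta$ is. Substitution gives
\[
\frac{H(en,\theta u)}{(en)^4\theta^2}=(e\theta u^3+1)^2+4\big(\theta^2u^5+(3r+10s)\theta u^3+nu\big).
\]
So $C$ has the integral equation
\begin{equation}\label{eq:model}
v^2+(e\theta u^3+1)v=\theta^2u^5+(3r+10s)\theta u^3+nu .
\end{equation}
Its discriminant is $5^{15}c^2\theta^{10}$, which is a unit at the prime.

At a prime dividing $5$, the discriminant $\disc(h)=2^{42}(en)^{10}c^2$ is a unit, so it is enough to prove that $h$ is integral. Put $X=x+\sqrt5$ and $Y=x-\sqrt5$. Then
\begin{align*}
eH={}&e^3n(X^6+Y^6)+2(5^5c-V)XY(X^4+Y^4)+10be^2nX^3Y^3\\
&+e(\kappa-\kappa')\big(\kappa X^6-\kappa'Y^6+2nXY(X^4-Y^4)\big).
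\end{align*}
In the second line, $\kappa-\kappa'$ is divisible by $25\sqrt5$ and the last factor is divisible by $\sqrt5$. Expanding the first line, we obtain
\[
eH\equiv2\big(e^2n(e+5b)-2V\big)x^6+50\big(3e^2n(e-b)-2V\big)x^4\pmod{125}.
\]
Finally,
\begin{align*}
e^2n(e+5b)-2V&=250s^2(25s^3-35r^2s-6r^3),\\
3e^2n(e-b)-2V&\equiv-6r^5-4r^5\equiv0\pmod5 .
\end{align*}
Hence $h$ is integral at the prime.
\end{proof}

Let $S$ be the threefold defined by $z^2=\Phi(c)$ and $cen\ne0$. Over $\Qbar$, the coordinates $(r,s,\theta)$ identify it with an open subset of affine space.

\begin{lem}\label{lem:S}
The Jacobian of \eqref{eq:familyA} over the function field of $S$ is large, and the map $S\to Y_-(5)$ is dominant. The same holds for the surface $S_1\subset S$ defined by $c=1$.
\end{lem}

\begin{proof}
On the curve $(r,s)=(-5,1)$ we have $\gamma=0$. There the family is a twist of the pullback of \eqref{eq:pencil} by $t=-\theta^2/e^4n^3$, so it is large by Lemma~\ref{lem:pencil}. Restriction to a curve can only enlarge the endomorphism ring and shrink the monodromy group. Hence the family over $S$ is large.

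A general sextic in normal form is determined, up to scaling $X$ and $Y$, by the point $(\gamma:P:\alpha^2\beta'^3)$ of the weighted projective plane $\mathbf P(1,2,5)$. For $H$ this point is $(5b:e^2:\theta)$. So dominance follows from Proposition~\ref{prop:RM}.

The surface $S_1$ is geometrically irreducible, since $\Phi(1)$ restricts to the non-square $5^5-4r^5$ on $s=0$. The scaling $(r,s,c,z)\mapsto(\mu r,\mu s,\mu^5c,\mu^5z)$ multiplies $H$ by $\mu^4$, and makes $S_1\times\mathbf G_m$ a cyclic cover of $S$ over $\Qbar$. The assertions for $S_1$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Write $d=2k$. We cut the conic $z^2=\Phi(c)$ by an equation
\begin{equation}\label{eq:cut}
p(c)+z\,q(c)=0 .
\end{equation}
If $k=1$, take $p=1-c$, $q=0$ and $\mathbf t=(r,s)$. If $k\ge2$, fix integers $p_k$ and $q_{k-1}\neq0$ solving the Pell equation $p_k^2-5^5q_{k-1}^2=1$, and take
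\begin{gather*}
p=1+p_1c+\dots+p_kc^k,\qquad q=q_1c+\dots+q_{k-1}c^{k-1},\\
\mathbf t=(r,s,p_1,\dots,p_{k-1},q_1,\dots,q_{k-2}).
\end{gather*}
In the second case $z=-p(c)/q(c)$, and $c$ is a root of $\Psi=p^2-\Phi q^2$. This polynomial is monic of degree $d$, with constant term $1$. So in both cases, integer values of $\mathbf t$ make $c$ a unit and $z$ an algebraic integer.

For $k=1$ the total space of solutions is $S_1$. For $k\geq2$ we can solve \eqref{eq:cut} for $p_1$, so the total space is $S\times\mathbf A^{d-4}$. Its function field $\sF$ has degree $d$ over $\Q(\mathbf t)$. By Lemma~\ref{lem:S}, the Jacobian $\sA/\sF$ of \eqref{eq:familyA} is large.

\emph{Good reduction.} Apply Proposition~\ref{prop:spec} with $M=5$, a residue class in which $r\equiv1$, and
\[
g_1=en,\qquad g_2=5^{5k}p(V/5^5).
\]
The ball $\Omega$ will be chosen below. Suppose that a prime $\gp$ of $F$ divides both $en$ and $5^5c-V$. Then $\gp\nmid5$. Since $5^5z^2=(5^5c-V)^2-4e^4n^3$, it divides $z$, hence $p(c)$, hence $g_2$. This contradicts Proposition~\ref{prop:spec}(a). So Theorem~\ref{thm:familyA} applies.

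\emph{The real places.} Choose $\Omega$ so that $rs\ne0$ on it. The form $a$ is positive definite, so $\Phi(c)\gg T^{10}$ for $\mathbf t\in T\Omega$ and real $c=O(T)$. If $k=1$, this shows that $F$ is real.

For $k\ge2$, we find $k$ real numbers of size $O(T)$ at which $q$ alternates in sign and $|p|\ll T|q|$. If $k=2$, take $\pm1$. If $k\ge3$, choose $\Omega$ so that $q_1c+\dots+q_{k-2}c^{k-2}$ alternates in sign at $k-1$ fixed points, throughout $\Omega$. In particular $q_{k-2}\neq0$ on $\Omega$. For $\mathbf t\in T\Omega$ and $T$ large, $q$ alternates at the same points, with $|q|\gg T$ and $|p|\ll T$. As the last point take $c=-2q_{k-2}/q_{k-1}$. There $q(c)\sim-q_{k-2}c^{k-2}$, which continues the alternation, and $|q|\gg T^{k-1}$, $|p|\ll T^k$.

At these $k$ points $\Psi<0$. Between consecutive ones lies a root of $q$, where $\Psi=p^2>0$; the value is non-zero because $\Psi$ is irreducible of degree $d$. Also $\Psi>0$ near $\pm\infty$. Hence $\Psi$ has $2k$ real roots, and $F$ is totally real. By Proposition~\ref{prop:modular}, the pairs $(F,A)$ are admissible.

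\emph{Density.} The values of $\mathbf t$ that we have obtained are Zariski dense in affine space, because of their number. The total space is irreducible of the same dimension, and it dominates $Y_-(5)$. So the resulting points of $Y_-(5)$ are Zariski dense.

\emph{Conjugates for $d=2$.} The automorphism $\sigma:z\mapsto-z$ satisfies $h^\sigma(x)=h(-x)$. The isomorphism $x\mapsto-x$ between $C^\sigma$ and $C$ exchanges the eigenforms $(x\pm\sqrt5)\,dx/y$. Therefore $\sigma$ sends $f$ to $\bar f\ne f$, and we are in Case~II.

\emph{Conjugates for $d\ge4$.} By Proposition~\ref{prop:spec}(c), it suffices to treat $\sA$. Work over an algebraic closure of the field generated by the parameters other than $p_1$. Let $\Gamma$ be the projective conic $z^2=\Phi(c)$, on which $\theta$ is a coordinate. Equation \eqref{eq:cut} expresses $p_1$ as a function of degree $d$ on $\Gamma$. It has simple poles at the two points with $c=0$, and poles of order $k-1$ at $\theta=0,\infty$.

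At $\theta=\infty$, replacing $u$ by $\theta^{-2/5}u$ in \eqref{eq:model} gives an equation with reduction $v^2+v=u^5$. So $\sA$ has potentially good reduction there, and by symmetry at $\theta=0$. At the two points with $c=0$, the sextic $H$ has a multiple root. It has no triple root, because it specializes at $(r,s)=(-5,1)$ to the member $t=1$ of \eqref{eq:pencil}. So $\sA$ has semistable reduction with a non-zero toric part at these points. Consequently, at a place of the algebraic closure above $p_1=\infty$, exactly two of the $d$ conjugates of $\sA$ fail to have potentially good reduction.

The Galois group permutes the conjugates transitively and respects isogeny. So the isogeny classes among them all have the same size, which is $1$ or $2$. If it is $2$, this block system gives an involution of $\Gamma$ which preserves $p_1$ and exchanges the two points with $c=0$. It must preserve the set $\{0,\infty\}$ of remaining poles. So it is either $\theta\mapsto-\theta$ or of the form $\theta\mapsto\lambda/\theta$. The points with $c=0$ are the roots of $\theta^2+V\theta+e^4n^3$, and $V\ne0$. Hence the involution is $\theta\mapsto\theta'$, that is, $z\mapsto-z$. But this does not preserve $p_1$, since $q\ne0$. So the classes have size $1$.
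\end{proof}

\begin{rem}
For $d=2$ we have $h(zx)\in\Q[x]$. The Jacobian $B/\Q$ of $y^2=h(zx)$ has $\End_\Q(B)=\Z$ and $L(B,s)=L(f,s)$. As in \cite{DK}, the lift of Johnson-Leung and Roberts \cite{JR} shows that $B$ is paramodular, of level the square of the discriminant of $F$.
\end{rem}

\subsection{\bf Case III and fields of arbitrary degree}
Put $\xi=200\sqrt5$, and for a parameter $w$ put $\Delta=w^2-\xi^2=w^2-200000$. Our second family is $C_w:y^2=\Delta\,h_w(x)$, where
\[
h_w=16x^6+128x^5+(w-40)x^4+640x^3+(w+40)x^2+128x-16 .
\]
Expanding shows that $h_{-\xi}=16(x+\bar\varphi)^5(x+\varphi^5)$, and $h_\xi$ is its conjugate. Put $X=x+\bar\varphi$ and $Y=x+\varphi$, so that $x+\varphi^5=\varphi^2(2Y-\varphi X)$. Since $h_w$ has degree one in $w$,
\begin{equation}\label{eq:hw}
h_w=\lambda X^5(2Y-\varphi X)+\lambda'Y^5(2X-\bar\varphi Y),\quad
\lambda=8\varphi^2\,\frac{\xi-w}{\xi},\quad \lambda'=8\bar\varphi^2\,\frac{\xi+w}{\xi}.
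\end{equation}
This is in normal form, with $\gamma=0$ and $\delta=2(\lambda\lambda')^2=2\Delta^2/5^{10}$. It follows that the Jacobian of $C_w$ has real multiplication over $\Q(w)$, and that $h_w$ has discriminant $2^{14}\Delta^4$ as a polynomial in $x$. Over $K(w)$, the curve $C_w$ is a twist of \eqref{eq:pencil} with $t=(w+\xi)/(w-\xi)$. So its Jacobian is large, and has potentially toric reduction at $w=\infty$.

\begin{thm}\label{thm:familyB}
Let $F$ be a number field, and let $w\in1+4\CO_F$. Suppose that $w^2-200000$ generates the fifth power of an ideal prime to $5$. Then the Jacobian of $C_w$ has everywhere good reduction over $F$.
\end{thm}

\begin{proof}
The discriminant shows that $C_w$ has good reduction at every prime $\gp\nmid2\Delta$.

Suppose that $\gp\mid\Delta$. Then $\gp\nmid10$, and $F_\gp$ contains $\sqrt5$. Choose its sign so that $w+\xi$ has valuation $5j>0$; then $w-\xi$ is a unit. Let $\pi$ be a uniformizer. In \eqref{eq:hw}, replace $X$ by $\pi^jX$. Then $\pi^{-10j}\Delta h_w$ is integral, and reduces to $Y(\epsilon_1X^5+\epsilon_2Y^5)$ with $\epsilon_1\epsilon_2\ne0$. This is separable, so $C_w$ has good reduction.

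Suppose that $\gp\mid2$. Since $\Delta\equiv1\pmod4$, the twist by $\Delta$ is unramified at $\gp$, and we may work with $y^2=h_w(x)$. The two substitutions
\[
x=2u,\quad y=4v+2u\qquad\text{and}\qquad x=1/(2u),\quad y=x^3(4v+2u)
\]
give the integral equations
\begin{align*}
v^2+uv&=64u^6+256u^5+(w-40)u^4+320u^3+\tfrac{w+39}{4}u^2+16u-1,\\
v^2+uv&=-64u^6+256u^5+(w+40)u^4+320u^3+\tfrac{w-41}{4}u^2+16u+1 .
\end{align*}
Each reduces to an equation $v^2+uv=u^4+\epsilon u^2+1$. With $v_1=v/u+u+1/u$, this becomes $v_1^2+v_1=u+\epsilon+1/u$, a geometrically irreducible curve of genus $1$. The two reductions define different valuations of the function field, since $x$ has positive valuation for the first and negative valuation for the second. So some regular model has two components of genus $1$. By \S\ref{subsec:reduction}, the Jacobian has good reduction at $\gp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
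We take $w$ to be a root of a polynomial whose values at $\pm\xi$ are fifth powers. Choose non-zero integers $b_1,\dots,b_{d-2}$ such that $x^{d-2}+\sum b_ix^{i-1}$ is congruent modulo $4^d$ to the quotient of $(x-1)^d$ by $x^2-\xi^2$. For $\mathbf t=(t_1,\dots,t_d)$, put $\varpi=t_{d-1}+t_d\varphi$ and
\[
G(x)=(x^2-\xi^2)\Big(x^{d-2}+\sum_{i=1}^{d-2}b_it_i^5x^{i-1}\Big)
+\frac{\varpi^5(\xi+x)+\bar\varpi^5(\xi-x)}{2\xi}.
\]
This is monic of degree $d$, with coefficients in $\Z[\frac1{10}][\mathbf t]$, and $G(\xi)=\varpi^5$.

\emph{The generic surface.} Let $\Lambda$ be the field generated over $\Qbar$ by the coefficients of $G$. It is also generated by $t_1^5,\dots,t_{d-2}^5,\varpi^5,\bar\varpi^5$. So the roots $w_1,\dots,w_d$ of $G$ are algebraically independent, $G$ has Galois group $S_d$ over $\Lambda$, and $\Qbar(\mathbf t)/\Lambda$ has Galois group $(\Z/5\Z)^d$. Since $S_d$ has no quotient of order $5$, $G$ is irreducible over $\Qbar(\mathbf t)$.

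Put $\sF=\Q(\mathbf t,w_1)$. Then $\sF\Qbar$ is an abelian extension of $\Lambda(w_1)$, which is purely transcendental over $\Qbar(w_1)$. Hence the Jacobian $\sA/\sF$ of $C_{w_1}$ is large. Its conjugates are the Jacobians of the curves $C_{w_i}$. Along the divisor $w_i=\infty$, only the $i$-th fails to have potentially good reduction. So no two are geometrically isogenous.

\emph{Good reduction.} Let $M=400\cdot4^d$. Choose a residue class modulo $M$ in which $t_1,\dots,t_{d-2}\equiv1$ and $\varpi^5\equiv(\xi-1)^d$. This is possible because $\xi-1\equiv-1\pmod{25}$, while $\xi-1$ is prime to $2$ and the groups $(\CO/2^j\CO)^\times$ have order prime to $5$. Since $400\,\CO\subset\Z[\xi]$, for $\mathbf t$ in this class we have
\[
G\in\Z[x],\qquad G\equiv(x-1)^d\pmod{4^d}.
\]
Thus, for a root $w$ of $G$, the number $((w-1)/4)^d$ is an algebraic integer, and so $w\equiv1\pmod4$. The norm of $\Delta$ is $G(\xi)G(-\xi)=(\varpi\bar\varpi)^5$, which is prime to $10$.

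Apply Proposition~\ref{prop:spec} with $g_1=\varpi\bar\varpi$, and with $g_2$ equal to $G'(\xi)G'(-\xi)$ times a power of $10$ that clears denominators. At $\mathbf t=0$ we have $G'(\xi)=2\xi^{d-1}$, so the hypothesis on $g_2$ holds. Let $\gp$ be a prime of $F=\Q(w)$ dividing $\Delta$, and embed $K$ in $F_\gp$ so that $w\equiv\xi$. Then
\[
0=G(w)=\varpi^5+(w-\xi)\,\mu,\qquad \mu\equiv G'(\xi)\pmod\gp .
\]
So $\gp$ divides $\varpi$, and by Proposition~\ref{prop:spec}(a) it does not divide $G'(\xi)$. The valuation of $\Delta$ at $\gp$ is therefore five times that of $\varpi$. Hence Theorem~\ref{thm:familyB} applies.

\emph{The real places.} We have $G=x^{d-2}(x^2-\xi^2)+G_{\mathbf t}$, where $G_{\mathbf t}$ is homogeneous of degree $5$ in $\mathbf t$. Every real polynomial of degree less than $d$ equals $G_{\mathbf t}$ for some $\mathbf t\in\R^d$. Choose $\Omega$ so that $G_{\mathbf t}$ alternates in sign at $d$ fixed real points, for all $\mathbf t\in\Omega$. For large $T$ and $\mathbf t\in T\Omega$, so does $G$. Then $G$ has at least $d-1$ real roots, so all its roots are real.

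By Propositions~\ref{prop:modular} and~\ref{prop:spec}, we obtain admissible pairs with independent conjugates outside any finite list of $\Qbar$-isogeny classes. A fixed number field carries only finitely many abelian surfaces with everywhere good reduction \cite{Fa}. So infinitely many fields occur.
\end{proof}

\begin{cor}\label{cor:ES}
For every even $d$, there are infinitely many totally real fields of degree $d$ carrying a non-CM Hilbert newform of weight $2$, level $(1)$ and coefficient field $\Q(\sqrt5)$ which satisfies the Eichler--Shimura conjecture and is not a twist of a base change from a proper subfield.
\end{cor}

\begin{proof}
Take the forms in Theorem~\ref{thm:main}(b). If one were a twist of a base change from $F_0\subsetneq F$, two embeddings of $F$ that agree on $F_0$ would give conjugates of $A$ whose rational Tate modules are isomorphic over some number field. These conjugates would be isogenous by \cite{Fa}.
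\end{proof}

\section{\bf\large The data}\label{sec:data}

We list some parameters to which Theorems~\ref{thm:familyA} and~\ref{thm:familyB} apply. For these individual surfaces we assert only real multiplication over $F$ and everywhere good reduction, since we have not determined the thin set in Proposition~\ref{prop:spec}.

Table~\ref{tab} gives members of the first family with $c=1$. The field is $\Q(\sqrt D)$, where $D=\Phi(1)$, and the hypothesis of Theorem~\ref{thm:familyA} is that the last two columns are coprime.

\begin{table}[h]
\caption{Curves with everywhere good reduction in the family \eqref{eq:familyA}}\label{tab}
\begin{tabular}{crrr}
\toprule
$(r,s)$ & $D$ & $5^5-V$ & $en$\\
\midrule
$(3,0)$ & $2153$ & $2639$ & $-27$\\
$(1,0)$ & $3121$ & $3123$ & $-1$\\
$(-2,0)$ & $3253$ & $3189$ & $8$\\
$(1,1)$ & $9589$ & $-10027$ & $164$\\
$(-3,1)$ & $20661$ & $-6539$ & $-88$\\
\bottomrule
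\end{tabular}
\end{table}

The second family contains an explicit infinite sequence. For positive $j\equiv600\pmod{4800}$, write $\varphi^j=x_j+y_j\sqrt5$. Then $25\mid y_j$, since $25\mid j$. From $\varphi^{24}=51841+23184\sqrt5$ we find $x_j\equiv1$ and $y_j/200\equiv2\pmod{16}$. So the polynomial
\[
x^2-\frac{y_j}{200}\,x+x_j-200000
\]
is congruent to $(x-1)^2$ modulo $16$, has real roots, and takes the unit value $\varphi^{-j}$ at $\xi$. A root $w$ therefore satisfies the hypotheses of Theorem~\ref{thm:familyB}, with $\Delta$ a unit. By \cite{Fo}, $w$ is irrational, so $\Q(w)$ is a real quadratic field.

\end{document}
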